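# Efficient Sorting without Personalized Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how privately informed students sort into schools, or households into neighborhoods, when peers matter. Efficient sorting is usually obtained from prices that depend on each student's type. We show that one price per school can suffice, provided schools may be oversubscribed and ration their seats by lottery. Under single crossing, every feasible increasing profile of mean abilities arises in such an equilibrium, with explicit cutoffs and prices. In the mean-measurable model of Kolotilin and Wolitzky, market-clearing uniform prices over-sort at all type distributions if and only if rationing attains the first best at all type distributions. Both are equivalent to one inequality on preferences. With general peer effects and strict single crossing, some anonymous mechanism improves on segregation whenever segregation is inefficient, and we characterize when the improvement can benefit everyone.

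**Keywords:** matching, peer effects, segregation, rationing, lotteries, welfare theorems.

**JEL:** C78, D47, D62, D82.

## 1. Introduction

What a student gets from a school depends on who else attends it. The same is true of a household in a neighborhood, or a member of a club. In many such markets all members of a group pay the same price, so nobody is paid for what she contributes to her peers.

When do these markets sort people too much? Can the excess be removed without observing types? Can everyone gain from removing it?

That uniform prices can cause inefficient segregation is well known (de Bartolome, 1990; Bénabou, 1996; Becker and Murphy, 2000). The standard remedy charges each student for her effect on others (Rothschild and White, 1995; Epple and Romano, 1998). Kolotilin and Wolitzky (2026), henceforth KW, develop both points with a continuum of types on each side. They characterize the efficient assignment, decentralize it with personalized prices, and determine when uniform prices produce complete segregation instead. But personalized prices require observable types, and unobservable types are a leading reason for prices to be uniform. It is therefore unclear whether the loss from segregation is avoidable.

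We show that, in KW's baseline model, all of it is avoidable under the very condition that makes the market over-sort. Prices can stay uniform as long as they need not clear the market.

For example, let ability be uniform on $[0,1]$, and let there be two schools of equal size. At market-clearing prices the top half attends the better school, and mean abilities are $3/4$ and $1/4$. Suppose the efficient means are $2/3$ and $1/3$. Lower the better school's price until the top two-thirds apply, and admit three-quarters of the applicants at random. This yields the efficient means without observing anyone's ability.

Our first result extends this example to arbitrarily many schools. Schools admit in descending order of quality. Each posts one price and draws its students at random from those who apply. One price per school must then control all the student bodies at once, although applicants rejected by one school change the pool at the next, and each student weighs applying now against waiting. Theorem 1 shows that *every* feasible increasing profile of mean abilities is attained, for arbitrary peer effects satisfying single crossing. This is a second welfare theorem when surplus is supermodular in school quality and mean ability and depends on peers only through that mean. For other smooth technologies, rationing recovers all but a vanishing share of the loss from segregation as heterogeneity becomes small.

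Our second result ties the cure to the diagnosis. In KW's mean-measurable model, Theorem 2 shows that three properties are equivalent, each required for all type distributions: the market over-sorts; rationing attains the first best; and some anonymous mechanism attains the first best. It also gives the condition on preferences under which they hold. So no incentive scheme, however elaborate, guarantees efficiency on a larger class of preferences than posted prices and lotteries do.

Our third result allows general peer effects. Under strict single crossing, Theorem 3 shows that private information never excuses inefficient segregation: some anonymous mechanism always raises total surplus. It also characterizes when a Pareto improvement exists. In a quadratic benchmark, segregation is inefficient when decreasing returns to peers exceed the gains from sorting, and everyone can gain when they exceed *twice* those gains.

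**Related Literature.** We use KW's model and their characterization of efficient matching. Board (2009) and Rayo (2013) study a monopolist who forms groups through anonymous prices. Board traces excessive segregation to anonymous pricing; we show that the outcome changes once admission may be random.

Rationing in the presence of social effects goes back at least to Becker (1991). The closest paper in this line is Dworczak, Reuter, Kominers, and Lee (2024), who derive rationed price tiers for a single membership good with externalities. Sarkisian and Yamashita (2024) obtain a stochastic pass–fail mechanism for assigning students with peer effects. Akbarpour, Dworczak, and Kominers (2024) justify rationing by redistribution, which plays no role in our Theorems 1 and 2. Our admission rule resembles Sandel's (2020) proposal for a lottery among qualified applicants, except that prices make the applicants select themselves.

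The idea that monotonicity constraints need not restrict a distribution of conditional means is not ours. It appears in Corrao's (2023) study of mediation. A suitable monotone coupling can also be extracted from the extreme point theorem of Kleiner, Moldovanu, and Strack (2021); see Saeedi and Shourideh (2020) for a related argument. What Theorem 1 adds is an explicit coupling that is an equilibrium at one posted price per school. Its tangent-line construction is in the spirit of Chacon and Walsh (1976) and Azéma and Yor (1979). Theorem 3 uses interim efficiency (Holmström and Myerson, 1983) and virtual surplus with type-dependent participation constraints (Jullien, 2000).

Section 2 sets up the model. Section 3 constructs equilibria with rationing. Section 4 treats the mean-measurable case. Section 5 studies constrained efficiency with general peer effects. Section 6 discusses scope and limitations. Proofs are in the Appendix.

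## 2. Model

There are unit masses of schools and students. School quality $x\in X=[\underline x,\overline x]$ and student ability $y\in Y=[\underline y,\overline y]$ have cdfs $F$ and $G$, with continuous positive densities $f$ and $g$. In statements made "for all $(F,G)$," the supports may be any nondegenerate subintervals of $X$ and $Y$. The words "increasing" and "decreasing" are meant weakly.

A type-$y$ student who attends a type-$x$ school with student body $\eta\in\Delta(Y)$ obtains $W(x,y,\eta)$, less her payment. Both $W$ and its derivative $W_y$ are continuous, where $\Delta(Y)$ has the weak topology. Let $V(x,\eta)=\mathbb E_\eta[W(x,y,\eta)]$.

An *assignment* is a distribution $\gamma$ over pairs $(x,\eta)$ with $X$-marginal $F$ and $\mathbb E_\gamma[\eta]=G$. It is *efficient* if it maximizes the surplus $\mathbb E_\gamma[V]$. Let $S=G^{-1}\circ F$ and $R=S^{-1}$. *Positive assortative segregation* (PAS) is the assignment that gives each school $x$ the student body $\delta_{S(x)}$.

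A *feasible matching* is an increasing function $T:X\to Y$ such that
$$
\int_{\underline x}^x T\,dF\ \ge\ \int_{\underline x}^x S\,dF\quad\text{for all }x,\text{ with equality at }x=\overline x .
$$
An assignment *induces* $T$ if $\mathbb E_\eta[y]=T(x)$ almost surely. It is *positively sorted* if it induces an increasing function, which is then feasible. A matching $T$ is *more segregated* than $T'$ if $\int_{\underline x}^xT\,dF\le\int_{\underline x}^xT'\,dF$ for all $x$.

Following KW, a *uniform price equilibrium* (UPE) is an assignment $\gamma$, with prices $p(x,\eta)$ and utilities $q(y)$, such that $q(y)\ge W(x,y,\eta)-p(x,\eta)$ for all $(x,\eta)\in\operatorname{supp}\gamma$ and $y\in Y$, with equality when $y\in\operatorname{supp}\eta$.

**Anonymous mechanisms.** School types are public and student types are private. An assignment gives each type $y$ a lottery $\Gamma_y$ over pairs $(x,\eta)$. It is *implementable* if there are payments $P$ such that, for all $y,y'$ in a set of full measure,
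$$
U(y):=\mathbb E_{\Gamma_y}[W(x,y,\eta)]-P(y)\ \ge\ \mathbb E_{\Gamma_{y'}}[W(x,y,\eta)]-P(y').
$$
By the envelope theorem (Milgrom and Segal, 2002), $U$ then extends to a Lipschitz function with
$$
U'(y)=\mathbb E_{\Gamma_y}[W_y(x,y,\eta)]\quad\text{almost everywhere.}\tag{1}
$$
Conversely, if $\mathbb E_{\Gamma_{y'}}[W_y(x,y,\eta)]$ is increasing in $y'$ for each $y$, the assignment is implementable with any absolutely continuous $U$ satisfying (1).

**Rationing.** Rank schools from the top, so that school $t\in(0,1)$ has quality $x(t)=F^{-1}(1-t)$. Schools admit in order of rank. School $t$ posts a price $p(t)$, any unplaced student may apply, and admission is binding.

If a mass $N(t)>0$ applies, the school fills its seats by a uniform lottery, so each applicant is admitted at rate $1/N(t)$. If $N(t)=0$, the school is not oversubscribed and admits anyone who applies. Every student must enroll somewhere. A distribution $\Gamma$ over ranks is thus *attainable* for a student if
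$$
\Gamma(dt)\le\frac{\Gamma([t,1))}{N(t)}\,dt\quad\text{on }\{t:N(t)>0\}.\tag{2}
$$

**Definition 1.** A *rationed UPE* consists of bounded prices $p(t)$, applicant masses $N(t)$, student bodies $\eta_t$, and lotteries $\Gamma_y$, all measurable, such that:

1. for almost every $y$, $\Gamma_y$ maximizes $\int\big(W(x(t),y,\eta_t)-p(t)\big)\Gamma(dt)$ among attainable lotteries; and
2. $\Gamma_y(dt)\,G(dy)=\eta_t(dy)\,dt$.

The second condition says that seats are filled and student bodies are correctly anticipated. With (2), it implies that $N(t)$ is the actual mass of applicants at almost every rationed school. The case $N\equiv0$ is a UPE, up to null sets. Every rationed UPE is implementable, since any student can copy another's applications.

## 3. A Second Welfare Theorem with Uniform Prices

Fix a feasible matching $T$. Rank students from the top as well, so that student $s$ has ability $\sigma(s)=G^{-1}(1-s)$. Let $\tau(t)=T(x(t))$ be the target mean of school $t$, and define
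$$
A(t)=\int_0^t\sigma,\qquad C(t)=\int_0^t\tau,\qquad O=\{t:C(t)<A(t)\}.
$$
Feasibility says that $C\le A$, with equality at $0$ and $1$. For $t\in O$, let $u(t)$ be the unique number greater than $t$ that solves
$$
A(u(t))=C(t)+\tau(t)\,(u(t)-t).\tag{3}
$$
For $t\notin O$, let $u(t)=t$. Put $N(t)=u(t)-t$ and $c(t)=\sigma(u(t))$.

The *cutoff lottery* for $T$ works as follows. A school $t\in O$ draws at random from the unplaced students with ability above $c(t)$. A school $t\notin O$ takes the students of rank $t$. Let $\eta_t$ denote the resulting student body.

We say that $W$ satisfies *single crossing* if $W_y(x,y,\eta)$ is increasing in $x$, and is increasing in $\eta$ in the sense of first-order stochastic dominance (FOSD).

**Theorem 1.** *For every feasible matching $T$, the following hold:*

1. *The cutoff lottery is an assignment that induces $T$. Each school $t\in O$ has a mass $N(t)$ of applicants, and $\eta_t$ is decreasing in $t$ in the FOSD order.*
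2. *If $W_y(x(t),y,\eta_t)$ is decreasing in $t$ for every $y$, the cutoff lottery is a rationed UPE at the prices*
$$
p(t)=W(x(t),c(t),\eta_t)-U(c(t)),\tag{4}
$$
*where $U$ is any absolutely continuous solution of (1).*
3. *In particular, under single crossing, every feasible matching is induced by a rationed UPE.*

To see the logic of (3), suppose that the schools before $t$ have met their targets. They have removed mass $t$ and total ability $C(t)$, all from among the top $u(t)$ students. The remaining students in that group have mean ability $(A(u(t))-C(t))/(u(t)-t)$, which (3) sets equal to $\tau(t)$. Geometrically, $u(t)$ is where the tangent to $C$ at $t$ meets $A$. Since $C$ is concave, this point moves to the right with $t$. Cutoffs therefore fall, and the pool of applicants never has to exclude anyone who is already in it.

The price (4) makes the cutoff type indifferent between a seat at $t$ and waiting. Waiting can only lead to worse schools. By single crossing, all higher types prefer to apply and all lower types prefer to wait.

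**Corollary 1.** *Under single crossing, the following hold:*

1. *Suppose that $|V(x,\eta)-v(x,\mathbb E_\eta[y])-\mathbb E_\eta[\ell(y)]|\le\delta$ for all $(x,\eta)$, where $v$ is continuous and supermodular and $\ell$ is continuous. Then some rationed UPE is within $2\delta$ of the maximum surplus. If $\delta=0$, it is efficient.*
2. *Suppose that $W=w(x,y,\mathbb E_\eta[m(x,\tilde y)])$ with $w,m\in C^2$, and that $\partial^2V(x,\delta_y)/\partial x\,\partial y>0$ at an interior point $(x_0,y_0)$. Let types be $x_0+\varepsilon\tilde x$ and $y_0+\varepsilon\tilde y$, where $\tilde x$ and $\tilde y$ have fixed distributions. As $\varepsilon\to0$, some rationed UPE loses surplus $o(\varepsilon^2)$. By contrast, PAS loses $L\varepsilon^2+o(\varepsilon^2)$, where $L>0$ whenever PAS is inefficient for the second-order approximation of $V$.*

Part 1 does not require concavity. Part 2 covers the whole class of peer effects that KW use to study uniform prices, subject to the two stated sign conditions.

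## 4. Mean-Measurable Peer Effects

We now specialize to
$$
W(x,y,\eta)=a(x,z)+y\,b(x,z),\qquad z=\mathbb E_\eta[y],
$$
with $a,b\in C^2$. Surplus is then $v(x,z)=a(x,z)+z\,b(x,z)$. Throughout this section, abler students value school quality more ($b_x>0$), and $v_{xz}>0>v_{zz}$, as in KW's baseline model. The sign of $b_z$ is unrestricted, so single crossing may fail.

We use the following result of KW (Theorems 4 and 5). There is a continuous, strictly increasing feasible matching $T^*$ such that an assignment is efficient if and only if it induces $T^*$. The function $v_z(x,T^*(x))$ is increasing. Finally, $T^*=S$ if and only if $v_z(x,S(x))$ is increasing.

**Theorem 2.** *A positively sorted UPE always exists. Moreover, the following are equivalent:*

1. *For all $(F,G)$, the matching induced by every positively sorted UPE is more segregated than $T^*$.*
2. *For all $(F,G)$, some efficient assignment is a rationed UPE.*
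3. *For all $(F,G)$, some efficient assignment is implementable.*
4. *At every $(x,z)\in X\times Y$,*
$$
b_x+b_z\,\frac{v_{xz}}{-v_{zz}}\ \ge\ 0.\tag{5}
$$

*Under (5), the cutoff lottery for $T^*$ is an efficient rationed UPE.*

Condition (5) holds whenever $b_z\ge0$, that is, whenever abler students value good peers at least as much as other students do. It fails only if they value good peers sufficiently less.

The equivalence comes from comparing two marginal values. The planner ranks schools by the social value of ability, $v_z$. Students sort themselves by its private value, $b$. The planner's matching can be any increasing path along which $v_z$ rises, and (5) says that $b$ rises along every such path. This has two consequences. Students keep sorting where the planner would stop, so the market over-sorts. And they rank the planner's schools in the planner's order, so prices can steer them into the right lotteries. If (5) fails, there are distributions for which the planner wants complete segregation but abler students are willing to pay less for the better schools. No anonymous mechanism can then be efficient.

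For an illustration, take $W=xy+z-z^2/2$, $F=U[1/4,3/4]$, and $G=U[0,1]$. The efficient matching is $T^*(x)=x$, as in KW's Figure 1(b). The market outcome is PAS, whose surplus here equals that of a completely random assignment. The efficient cutoffs are given by
$$
u(t)=\tfrac14\Big(1+2t+\sqrt{1+4t-4t^2}\Big).
$$
So the best school charges a price at which the top half of all students apply, and each later school opens its lottery to somewhat weaker students.

**Remark 1 (Lotteries Are Necessary).** Suppose that (5) is strict and $T^*\ne S$. Then $b(x,T^*(x))$ is strictly increasing. If an efficient, implementable assignment sent each type to one school for sure, the quality of that school would be increasing in type. The assignment would then be PAS, a contradiction. In particular, no system of school-specific taxes and subsidies can restore efficiency while markets clear.

**Remark 2 (Incidence).** Let $q^*$ denote students' utilities under KW's personalized prices, and let $U$ denote their utilities in the efficient rationed UPE. The first has slope $\mathbb E_{\Gamma_y}[v_z]$ and the second has slope $\mathbb E_{\Gamma_y}[b]$. Their difference thus has slope $\mathbb E_{\Gamma_y}[a_z+zb_z]$, the student's expected marginal effect on her peers. KW show, under PAS, that uniform prices shift this value from students to schools. The same shift occurs here with no loss of surplus.

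## 5. Constrained Efficiency

We return to general $W$. Assume that $W(x,y,\delta_z)$ is twice continuously differentiable in $(x,y,z)$, and that single crossing is strict along the segregated path:
$$
\frac{d}{dy'}\,W_y(R(y'),y,\delta_{y'})>0\quad\text{for all }y,y'\in Y.\tag{6}
$$
Then PAS is a UPE (KW, Theorem 10). Fix its utilities $U^*$ and its total revenue $\Pi^*$, and call this the *market outcome*.

The market outcome is *Pareto improvable* if some implementable assignment, with its payments, gives utilities $U\ge U^*$ and revenue above $\Pi^*$. Lump-sum transfers can then make every school and every student strictly better off. For a cdf $\Lambda$ on $Y$, define the virtual utility
$$
W^\Lambda(x,y,\eta)=W(x,y,\eta)-\frac{\Lambda(y)-G(y)}{g(y)}\,W_y(x,y,\eta).
$$

**Theorem 3.** *Under (6), the following hold:*

1. *Some implementable assignment has a higher surplus than PAS if and only if PAS is inefficient.*
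2. *The market outcome is Pareto improvable if and only if, for every cdf $\Lambda$, PAS is inefficient when $W$ is replaced by $W^\Lambda$.*

The reason is that students strictly prefer their own schools under PAS. A small, smooth lottery over *any* other student bodies therefore leaves incentives intact. It does change students' information rents, and $\Lambda$ accounts for the cost of compensating the losers. The theorem thus reduces both questions to tests for the efficiency of PAS with observable types.

In the mean-measurable case, the second test becomes explicit. Maintain the assumptions of Section 4, suppose that $b_z\ge0$, and define
$$
\rho(y)=v_z(R(y),y),\qquad k(y)=b_x(R(y),y)\,R'(y)+2b_z(R(y),y)>0 .
$$
Recall that PAS is efficient if and only if $\rho'\ge0$.

**Corollary 2.** *The following hold:*

1. *If $\rho'+k<0$ on $Y$, the market outcome is Pareto improvable.*
2. *If $a$ is quadratic, $b$ is affine, $g$ is single-peaked, and $\rho'+k\ge0$ on $Y$, it is not.*

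For example, let $W=xy+z-\kappa z^2/2$. Let $F$ and $G$ belong to the same single-peaked location-scale family, so that $R'$ is constant. There are three regimes.

- If $\kappa\le R'$, segregation is efficient.
- If $R'<\kappa\le2R'$, rationing attains the first best, but no anonymous reform benefits everyone.
- If $\kappa>2R'$, some anonymous reform benefits everyone.

## 6. Discussion

We close with three comments on the scope of the results.

**Finitely Many Schools.** The proof of Theorem 1 uses only that $x(t)$ and $\tau(t)$ are decreasing. It therefore covers finitely many schools, each with a positive mass of seats. The cutoff, the student body, and the price are then constant across a school's seats, so the procedure has one round per school.

**Limits of Exact Efficiency.** Outside the mean-measurable case, the first best need not be implementable. KW (Theorems 8 and 9, Figure 4(a)) give small perturbations of the surplus in our Section 4 example whose unique efficient assignments converge to one in which each type $y\le1/4$ attends school $3/4-2y$. When $W_y=x$, implementability requires expected school quality to be increasing in $y$, which rules out all assignments close to this one. Corollary 1 bounds the resulting loss. We have not characterized the second-best assignment in such cases.

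**Commitment and Multiplicity.** The construction requires that admissions be binding, that seats not be resold, and that prices be held below market-clearing levels. Like the classical second welfare theorem, Theorem 1 supports the desired outcome as an equilibrium. It does not exclude other equilibria sustained by different beliefs about peers.

## Appendix A: Proofs

### A.1. Cutoff Lotteries

The set $O$ is open. Write $(\alpha,\beta)$ for a typical component, so that $A=C$ at $\alpha$ and $\beta$. Let $h=1/N$ on $O$.

**Lemma 1.** *For $t\in(\alpha,\beta)$, equation (3) has a unique solution $u(t)>t$, and $u(t)\le\beta$. The function $u$ is increasing on $(0,1)$. The function $h$ is locally bounded on $(\alpha,\beta)$, and $\int_t^\beta h=\infty$.*

*Proof.* Let $L_t(u)=C(t)+\tau(t)(u-t)$. Since $\tau$ is decreasing, $L_t\ge C$. So $A-L_t$ is strictly concave, positive at $t$, and nonpositive at $\beta$. It therefore has a unique root in $(t,1]$, and this root is at most $\beta$.

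Take $t<t'$ in the same component. If $u(t)\le t'$, then $u(t)<u(t')$. Otherwise, since $L_{t'}\le L_t$ on $[t',1]$, we have $A(u(t))\ge L_{t'}(u(t))$, and hence $u(t)\le u(t')$. For all other pairs, monotonicity follows from $t\le u(t)\le\beta$.

Finally, (3) gives $A(t)-C(t)=\int_t^{u(t)}(\tau(t)-\sigma(s))\,ds\le(\overline y-\underline y)N(t)$, so $h$ is locally bounded. Since $N(t)\le\beta-t$, its integral diverges at $\beta$. ∎

*Proof of Theorem 1. Part 1.* A student of rank $s\notin O$ attends school $s$. For $s\in(\alpha,\beta)$, define her entry time and her probability of remaining unplaced by
$$
e(s)=\inf\{t\in(\alpha,\beta):u(t)\ge s\}\le s,\qquad r(s,t)=\exp\Big(-\int_{e(s)}^th\Big)\quad\text{for }t\in[e(s),\beta).
$$
The integral is finite. This follows from Lemma 1 if $e(s)>\alpha$, and from $N(t)\ge s-t$ if $e(s)=\alpha$. Her lottery has density $h(t)r(s,t)$ on $(e(s),\beta)$. It has total mass one by Lemma 1, and it satisfies (2).

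The applicant pool at $t\in(\alpha,\beta)$ has density $r(s,t)$ on $(\alpha,u(t))$. For $\varphi\in\{1,\sigma\}$, let $Q_\varphi(t)=\int_\alpha^{u(t)}\varphi(s)r(s,t)\,ds$. Since $r(s,t)=1-\int_{e(s)}^th(t')r(s,t')\,dt'$, Fubini's theorem shows that $hQ_\varphi$ is integrable on $(\alpha,t)$ and that
$$
Q_\varphi(t)=\int_\alpha^{u(t)}\varphi-\int_\alpha^thQ_\varphi .\tag{7}
$$
The function $N$ solves (7) for $\varphi=1$. By (3) and $A(\alpha)=C(\alpha)$, the function $\tau N$ solves it for $\varphi=\sigma$.

The difference $E$ of two solutions satisfies $E(t)=-\int_\alpha^thE$. So $E$ is absolutely continuous, $E(\alpha+)=0$, and $(E^2)'=-2hE^2\le0$, which gives $E=0$. Hence $Q_1=N$ and $Q_\sigma=\tau N$.

Let $\eta_t$ be the law of $\sigma(s)$ under the density $h(t)r(s,t)$ on $(\alpha,u(t))$. We have shown that it is a probability measure with mean $\tau(t)$. For $t\notin O$, let $\eta_t=\delta_{\sigma(t)}$. The Lipschitz function $A-C$ vanishes off $O$, so $\sigma=\tau$ almost everywhere off $O$. Thus, condition 2 of Definition 1 holds, and the assignment induces $T$.

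For $t<t'$ in the same component, the pool at $t'$ is a constant multiple of the pool at $t$ on $(\alpha,u(t))$, and its remaining mass consists of weaker students. So $\eta_t$ dominates $\eta_{t'}$. For all other pairs, the supports are ordered.

*Part 2.* Write $\omega(t,y)=W(x(t),y,\eta_t)$ and $\mu(t,y)=\omega_y(t,y)$, which is decreasing in $t$. For a lottery $\Gamma$, write $\mu(\Gamma,y)=\int\mu(t,y)\,\Gamma(dt)$.

Let $K_t$ be the lottery from applying to every school from $t$ on. For $t\in(\alpha,\beta)$, it has density $h(t')\exp(-\int_t^{t'}h)$ on $(t,\beta)$. For $t\notin O$, it is $\delta_t$. Define
$$
\Gamma_{y,t}=\begin{cases}K_t,&y>c(t),\\ \Gamma_y,&y<c(t),\end{cases}
\qquad
J(t,y)=U(\underline y)+\int_{\underline y}^y\mu(\Gamma_{y',t},y')\,dy' .
$$
The value of $\Gamma_{y,t}$ at $y=c(t)$ is irrelevant. We will verify that $J$ serves as a continuation value.

By construction, $\Gamma_{y,t}$ is supported on $[t,1)$. As a distribution over ranks, it dominates $\Gamma_y$ and is increasing in $t$ in the FOSD order. Indeed, within a component, raising $t$ either leaves it unchanged or conditions it on a later rank, and across components the supports are ordered. Hence $J(\cdot,y)$ is decreasing, $J\le U$, and $J(t,y)=U(y)$ for $y\le c(t)$.

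By (4), the gain from admission to school $t$ is
$$
D(t,y):=\omega(t,y)-p(t)-J(t,y)=\int_{c(t)}^y\big[\mu(t,y')-\mu(\Gamma_{y',t},y')\big]\,dy' .\tag{8}
$$
The integrand is nonnegative. So $D\ge0$ for $y\ge c(t)$, and $D\le0$ for $y\le c(t)$. If $t\notin O$, the integrand vanishes above $c(t)$, so $D(t,y)\le0$ for all $y$.

Fix a component $(\alpha,\beta)$. On it, $\mu(K_t,y')$ is locally absolutely continuous in $t$, with derivative $-h(t)[\mu(t,y')-\mu(K_t,y')]$. If type $y'$ enters at a time $e\in(\alpha,\beta)$, then $\Gamma_{y'}=K_e$. Therefore, for almost every $y'$, the function $t\mapsto\mu(\Gamma_{y',t},y')$ is locally absolutely continuous on $(\alpha,\beta)$, with derivative
$$
-h(t)\,\mathbf 1\{y'>c(t)\}\,[\mu(t,y')-\mu(K_t,y')].
$$
Integrating over $y'$ and using (8), we obtain
$$
J(t,y)-J(t',y)=\int_t^{t'}h(t'')\,D(t'',y)^+\,dt''\quad\text{for }\alpha<t<t'<\beta .\tag{9}
$$

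*No attainable lottery yields more than $U(y)$.* Since $J(\cdot,y)$ is decreasing and at most $U(y)$, summing (9) over components gives
$$
J(t,y)\le U(y)-\int_{O\cap(0,t)}hD^+ .
$$
Thus, for any attainable $\Gamma$,
$$
\int(\omega-p)\,d\Gamma=\int(J+D)\,d\Gamma\le U(y)-\int_OhD^+\,\Gamma((t,1))\,dt+\int_OD^+\,d\Gamma\le U(y).
$$
The first inequality uses Fubini's theorem and $D\le0$ off $O$. The second uses (2).

*The lottery $\Gamma_y$ yields $U(y)$.* Let $y=\sigma(s)$ with $s\in(0,1)$. If $s\notin O$, then $c(s)=y$, and the claim is (4). If $s\in(\alpha,\beta)$, then $D(t,y)\ge0$ for $t\in(e(s),\beta)$. On that interval, (9) gives
$$
\frac{d}{dt}\big[r(s,t)J(t,y)\big]=-h(t)\,r(s,t)\,\big(\omega(t,y)-p(t)\big).
$$
As $t\uparrow\beta$, we have $r(s,t)\to0$. As $t\downarrow e(s)$, we have $J(t,y)\to U(y)$. To see this, note that
$$
J(t,y)-U(y)=\int_{c(t)}^y[\mu(K_t,y')-\mu(\Gamma_{y'},y')]\,dy'.
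$$
Every type in this range enters during $[e(s),t]$, so her lottery is within $1-r(s,t)$ of $K_t$ in total variation. Integrating over $(e(s),\beta)$ now gives $\int(\omega-p)\,d\Gamma_y=U(y)$.

*Part 3.* Both $x(t)$ and $\eta_t$ are decreasing in $t$, so single crossing implies the hypothesis of part 2. ∎

*Proof of Corollary 1. Part 1.* By compactness, some assignment maximizes $\mathbb E_\gamma[v(x,\mathbb E_\eta[y])]$. Let $H$ be its distribution of means, and let $T=H^{-1}\circ F$. Since $G$ is a mean-preserving spread of $H$, the matching $T$ is feasible. By supermodularity, $T$ also attains the maximum. The expectation of $\ell$ is the same under all assignments. So the rationed UPE that induces $T$ loses at most $2\delta$.

*Part 2.* Let $\tilde z=\mathbb E_\eta[\tilde y]$. Expanding $m$ and $w$ to second order gives, uniformly in $(\tilde x,\eta)$,
$$
V=j_\varepsilon(\tilde x)+\mathbb E_\eta[\ell_\varepsilon(\tilde y)]+\varepsilon^2\big(\kappa_1\tilde x\tilde z+\kappa_2\tilde z^2\big)+o(\varepsilon^2).
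$$
Here $j_\varepsilon$ and $\ell_\varepsilon$ are polynomials, and $\kappa_1>0$ is the cross derivative in the statement. Part 1 applies with $\delta=o(\varepsilon^2)$. The first two terms have the same expectation under all assignments. So PAS loses $L\varepsilon^2+o(\varepsilon^2)$, where $L$ is its loss under the surplus $\kappa_1\tilde x\tilde z+\kappa_2\tilde z^2$. ∎

### A.2. The Mean-Measurable Case

**Lemma 2.** *A positively sorted UPE exists.*

*Proof.* Let $B(x,z)=\int_{\underline y}^zb(x,\zeta)\,d\zeta$. Apply KW's Theorem 3 and Lemma 1 to the Lipschitz production function $B$. They provide an assignment $\gamma$, a Lipschitz function $p_0$, and a convex Lipschitz function $q$ such that $p_0(x)+q(z)\ge B(x,z)$ everywhere and $p_0(x)+\mathbb E_\eta[q]=B(x,\mathbb E_\eta[y])$ on $\operatorname{supp}\gamma$.

Fix $(x,\eta)\in\operatorname{supp}\gamma$, with mean $z$. By Jensen's inequality, $\mathbb E_\eta[q]=q(z)$, and $z$ minimizes $q-B(x,\cdot)$. Convexity of $q$ then gives
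$$
q(y)\ge q(z)+b(x,z)(y-z)\quad\text{for all }y.
$$
Integrating against $\eta$ shows that equality holds on $\operatorname{supp}\eta$. So $\gamma$ is a UPE at the prices $p(x,\eta)=v(x,z)-q(z)$.

Since $B_{xz}=b_x>0$, the set where $p_0+q=B$ contains no pair of points with $x<x'$ and $z>z'$. As $F$ is atomless, $\gamma$ is positively sorted. ∎

**Lemma 3.** *If a UPE induces an increasing $T$, then $b(x,T(x))$ is almost everywhere constant on each open interval where $I(x):=\int_{\underline x}^x(T-S)\,dF$ is positive.*

*Proof.* Replace $q$ with the supremum of the affine functions $W(x,\cdot,\eta)-p(x,\eta)$ over $\operatorname{supp}\gamma$. This preserves the UPE conditions and makes $q$ convex.

For $(x,\eta)\in\operatorname{supp}\gamma$ with mean $z$, the corresponding affine function equals $q$ on $\operatorname{supp}\eta$, and hence on its convex hull. So $b(x,z)$ is a subgradient of $q$ at $z$, and $\mathbb E_\eta[q]=q(z)$.

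It follows that $b(x,T(x))$ agrees almost everywhere with an increasing function $\hat b(x)$. Indeed, subgradients are ordered when $T(x)<T(x')$, and $b_x>0$ covers the case $T(x)=T(x')$. It also follows that
$$
0=\int\big(q(S)-q(T)\big)\,dF\ \ge\ \int\hat b\,(S-T)\,dF=\int I\,d\hat b .
$$
Since $I\ge0$, the measure $d\hat b$ vanishes where $I>0$. ∎

**Lemma 4.** *Assume (5). If $x\le x'$, $z\le z'$, and $v_z(x',z')\ge v_z(x,z)$, then $b(x',z')\ge b(x,z)$. If the inequality for $v_z$ is strict, so is the inequality for $b$.*

*Proof.* For $\zeta\in[z,z']$, we have $v_z(x,\zeta)\le v_z(x,z)\le v_z(x',\zeta)$. So a unique $\xi(\zeta)\in[x,x']$ solves $v_z(\xi(\zeta),\zeta)=v_z(x,z)$. It satisfies $\xi(z)=x$ and $\xi'=-v_{zz}/v_{xz}$. By (5), $b(\xi(\zeta),\zeta)$ is increasing, so $b(x,z)\le b(\xi(z'),z')\le b(x',z')$. If the inequality for $v_z$ is strict, then $\xi(z')<x'$, and the last step is strict because $b_x>0$. ∎

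*Proof of Theorem 2.* Existence is Lemma 2. Statement 2 implies statement 3, because a rationed UPE is implementable.

*Statement 4 implies statement 2.* Consider the cutoff lottery for $T^*$. Since $T^*$ is continuous, $A-C$ is differentiable. Each $t\in(0,1)\setminus O$ minimizes it, so $\sigma(t)=\tau(t)$ there. Thus $\eta_t$ has mean $\tau(t)$ for every $t$, and $W_y(x(t),y,\eta_t)=b(x(t),\tau(t))$. Both $T^*$ and $v_z(x,T^*(x))$ are increasing, so Lemma 4 shows that this is decreasing in $t$. Part 2 of Theorem 1 applies.

*Statement 4 implies statement 1.* Let a UPE induce an increasing $T$. Suppose that $\int_{\underline x}^x(T-T^*)\,dF$ is positive somewhere, and take a maximal open interval on which it is positive. It vanishes at the endpoints of this interval. Since $T^*$ is feasible, $I>0$ on the interval.

We can therefore choose $x_0<x_1$ in the interval, outside the null set of Lemma 3, with $T(x_0)>T^*(x_0)$ and $T(x_1)<T^*(x_1)$. Then
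$$
v_z(x_1,T(x_1))>v_z(x_1,T^*(x_1))\ge v_z(x_0,T^*(x_0))>v_z(x_0,T(x_0)).
$$
Lemma 4 gives $b(x_1,T(x_1))>b(x_0,T(x_0))$, contradicting Lemma 3. (This crossing argument follows the proof of KW's Theorem 6.)

*If statement 4 fails, so do statements 1 and 3.* By continuity, there are an interior point $(x_0,y_0)$ and a number $\lambda>0$ such that $v_{xz}+\lambda v_{zz}>0>b_x+\lambda b_z$ at that point. Let $F=U[x_0,x_0+\varepsilon]$ and $G=U[y_0,y_0+\lambda\varepsilon]$. For small $\varepsilon$, the function $v_z(x,S(x))$ is increasing and $b(x,S(x))$ is strictly decreasing.

So $T^*=S$. The only assignment that induces $S$ is PAS, because the variance of school means then equals the variance of ability. Adding two incentive constraints shows that implementability requires $\mathbb E_{\Gamma_y}[b]$ to be increasing. Under PAS it is strictly decreasing, so statement 3 fails.

The UPE from Lemma 2 is implementable, so it is not PAS. Its matching is therefore strictly less segregated than $S=T^*$, and statement 1 fails. ∎

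### A.3. Constrained Efficiency

*Proof of Theorem 3.* Fix a cdf $\Lambda$. Write $\psi=(\Lambda-G)/g$ and $V^\Lambda(x,\eta)=\mathbb E_\eta[W^\Lambda]$. By (1) and integration by parts, any implementable $\gamma$ with utilities $U$ and revenue $\Pi$ satisfies
$$
\Pi+\int U\,d\Lambda=\mathbb E_\gamma[V^\Lambda].\tag{10}
$$
Let $w^\Lambda(x,y)=W^\Lambda(x,y,\delta_y)$, and define
$$
p^\Lambda(x)=\int_{\underline x}^xw^\Lambda_x(x',S(x'))\,dx',\qquad q^\Lambda(y)=w^\Lambda(R(y),y)-p^\Lambda(R(y)),
$$
$$
\Theta^\Lambda(x,\eta)=V^\Lambda(x,\eta)-p^\Lambda(x)-\mathbb E_\eta[q^\Lambda].
$$
For any assignment $\gamma$, the expectation $\mathbb E_\gamma[\Theta^\Lambda]$ is its virtual surplus minus that of PAS.

*Step 1: Small perturbations are implementable.* Call a measure $\pi$ on $X\times\Delta(Y)$ *smooth* if it is a finite sum $\sum_j(\varphi_jF)\otimes\delta_{\eta_j}$, where each $\varphi_j\ge0$ is Lipschitz and each $\eta_j$ has a Lipschitz density $\chi_j$ with respect to $G$.

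Let $\varphi=\sum_j\varphi_j$ and $\chi=\sum_j\mathbb E_F[\varphi_j]\chi_j$. Let $F_\pi$ and $G_\pi$ be the cumulative functions of $\varphi F$ and $\chi G$, which have the same total mass.

For small $\varepsilon>0$, let $\gamma_\varepsilon$ consist of $\varepsilon\pi$ together with PAS among the remaining schools and students. A remaining student $y$ attends school $R_\varepsilon(y)=(F-\varepsilon F_\pi)^{-1}\big(G(y)-\varepsilon G_\pi(y)\big)$. As $\varepsilon\to0$, we have $R_\varepsilon\to R$ in $C^1$ and, uniformly in $y$,
$$
R_\varepsilon(y)=R(y)+\varepsilon\,\frac{F_\pi(R(y))-G_\pi(y)}{f(R(y))}+o(\varepsilon).\tag{11}
$$
Under $\gamma_\varepsilon$,
$$
\mathbb E_{\Gamma_{y'}}[W_y(x,y,\eta)]=(1-\varepsilon\chi(y'))\,W_y(R_\varepsilon(y'),y,\delta_{y'})+\varepsilon\sum_j\chi_j(y')\int W_y(x,y,\eta_j)\,\varphi_j(x)\,F(dx).\tag{12}
$$
This is Lipschitz in $y'$. Its almost-everywhere derivative converges uniformly to the positive continuous function in (6). So it is increasing in $y'$ for all small $\varepsilon$, and $\gamma_\varepsilon$ is implementable.

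*Step 2: First-order effects.* Implement $\gamma_\varepsilon$ with revenue exactly $\Pi^*$, and let $U_\varepsilon$ be the resulting utilities. By (1), (11), and (12),
$$
U_\varepsilon=U^*+\varepsilon Z_\pi+o(\varepsilon)\quad\text{uniformly,}
$$
where $Z_\pi$ is continuous on $Y$ and is additive and positively homogeneous in $\pi$.

By (10), $\int Z_\pi\,d\Lambda$ is the derivative of $\mathbb E_{\gamma_\varepsilon}[V^\Lambda]$ at $\varepsilon=0$. By (11) and the change of variable $x=R(y)$, this derivative equals
$$
\int V^\Lambda\,d\pi-\int w^\Lambda(R(y),y)\,dG_\pi(y)+\int(p^\Lambda)'(x)\,\big(F_\pi(x)-G_\pi(S(x))\big)\,dx .
$$
Integrate the last term by parts. The boundary terms vanish, and we obtain
$$
\int Z_\pi\,d\Lambda=\int\Theta^\Lambda\,d\pi .\tag{13}
$$

*Step 3: Smooth perturbations suffice.* Suppose that (13) is nonpositive for every smooth $\pi$. Since $\Theta^\Lambda$ is continuous in $x$, it follows that $\Theta^\Lambda(x,\eta)\le0$ for all $x$ and all $\eta$ with a Lipschitz density with respect to $G$. Such measures are dense in $\Delta(Y)$.

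Now $\Theta^\Lambda(x,\eta)$ is the $\eta$-integral of a function of the form $k_1(x,y,\eta)+\psi(y)k_2(x,y,\eta)$, with $k_1$ and $k_2$ continuous. So it is continuous at every $\eta$ that assigns no mass to the countable set of jumps of $\Lambda$. Hence
$$
\Theta^\Lambda(x,\eta)\le0\quad\text{for all }x\text{ and all such }\eta.\tag{14}
$$
In any assignment, almost every $\eta$ has this property, because $\mathbb E_\gamma[\eta]=G$ is atomless. So PAS is efficient under $W^\Lambda$.

*Part 1.* Suppose that PAS is inefficient. By Step 3 with $\Lambda=G$, the derivative (13) is positive for some smooth $\pi$. For small $\varepsilon$, the assignment $\gamma_\varepsilon$ is then implementable and has a higher surplus than PAS. The converse is immediate.

*Part 2.* If PAS is efficient under some $W^\Lambda$, then (10) shows that $U\ge U^*$ implies $\Pi\le\Pi^*$. So the market outcome is not Pareto improvable.

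Conversely, suppose that it is not Pareto improvable. Then no $Z_\pi$ is everywhere strictly positive. Otherwise we would have $\min(U_\varepsilon-U^*)>0$ for small $\varepsilon$, and a small lump-sum charge would raise revenue while keeping utilities above $U^*$.

The convex cone $\{Z_\pi\}$ is thus disjoint from the open cone of strictly positive functions in $C(Y)$. By the separating hyperplane and Riesz representation theorems, there is a cdf $\Lambda$ with $\int Z_\pi\,d\Lambda\le0$ for all smooth $\pi$. By Step 3, PAS is efficient under $W^\Lambda$. ∎

*Proof of Corollary 2.* Condition (6) holds because $b_xR'+b_z>0$. Let $\theta(y)=y-\psi(y)$, so that $V^\Lambda=a(x,z)+\mathbb E_\eta[\theta]\,b(x,z)$. A bar denotes evaluation at $(R(y),y)$.

*Part 1.* Suppose that the market outcome is not Pareto improvable. Then (14) holds for some $\Lambda$. For continuity points $y<y'$ of $\Lambda$, apply (14) with $x=R(y)$ and $\eta=(1-\varepsilon)\delta_y+\varepsilon\delta_{y'}$. Equality holds at $\varepsilon=0$, so differentiating gives
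$$
\big(\bar a_z(y)+\theta(y)\bar b_z(y)\big)(y'-y)+\big(\theta(y')-\theta(y)\big)\bar b(y)\ \le\ q^\Lambda(y')-q^\Lambda(y).
$$
Add the same inequality with $y$ and $y'$ interchanged, and divide by $y'-y$. With $d=(\bar b(y')-\bar b(y))/(y'-y)$, the result is
$$
\rho(y')-\rho(y)+\psi(y)\big(\bar b_z(y)+d\big)-\psi(y')\big(\bar b_z(y')+d\big)\ \ge\ 0 .\tag{15}
$$
Replace $\Lambda(\overline y)$ with its left limit. By taking one-sided limits, (15) then holds for all $y<y'$ in $Y$.

We have $\psi(\underline y)\ge0\ge\psi(\overline y)$. Repeated bisection gives pairs $y<y'$, converging to some $y^*$, with $\psi(y)\ge0\ge\psi(y')$. Since $\Lambda$ is increasing,
$$
g(y)\,|\psi(y)|+g(y')\,|\psi(y')|\le G(y')-G(y).
$$
So $|\psi(y)|+|\psi(y')|\le(1+o(1))(y'-y)$. Both $\bar b_z(y)+d$ and $\bar b_z(y')+d$ converge to $k(y^*)>0$. Dividing (15) by $y'-y$ and passing to the limit gives $\rho'(y^*)+k(y^*)\ge0$, contrary to the hypothesis.

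*Part 2.* Let $y^*$ be a mode of $g$. Define $\Lambda(y)=G(y)-g(y)(y-y^*)$ for $y<\overline y$, and $\Lambda(\overline y)=1$. For $y^*\le y<y'<\overline y$,
$$
\Lambda(y')-\Lambda(y)=\big[G(y')-G(y)-g(y')(y'-y)\big]+\big(g(y)-g(y')\big)(y-y^*)\ge0,
$$
and a symmetric computation applies below $y^*$. Also, $\Lambda(\underline y)\ge0$ and $\Lambda(\overline y-)\le1$. So $\Lambda$ is a cdf.

It gives $\theta(y)=2y-y^*$ for $y<\overline y$. The virtual surplus is therefore mean-measurable, and equals $\tilde v(x,z)=v(x,z)+(z-y^*)\,b(x,z)$. Since $a$ is quadratic and $b$ is affine, $\tilde v_{xz}=v_{xz}+b_x>0$ and $\tilde v_{zz}$ is constant. Moreover,
$$
\frac{d}{dy}\,\tilde v_z(R(y),y)=\rho'(y)+k(y)\ge0 .
$$
If $\tilde v_{zz}<0$, PAS is efficient under $\tilde v$ by the result of KW recalled in Section 4. If $\tilde v_{zz}\ge0$, it is efficient because $\tilde v$ is supermodular and convex in $z$ (KW, Theorem 2). In either case, Theorem 3 shows that the market outcome is not Pareto improvable. ∎
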